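\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Stable self-shrinkers with junctions]{The topology of stable self-shrinkers for multiphase mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stability of self-shrinkers in $\R^{n+1}$ with triple junctions, polyhedral junctions of higher order and possibly unequal surface tensions, under a mild condition at infinity.
We show that an entropy-stable shrinker with positive first Betti number is the product of $\R^{n-1}$ and a planar network enclosing exactly one region.
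For $n\geq2$, we prove that the F-index is at least $2b_1/(n(n+1))$.
In particular, F-stable shrinkers in $\R^3$ obeying Plateau's laws are simply connected.
\end{abstract}

\maketitle

\section{Introduction}

In the multiphase mean curvature flow, the standard model of grain growth, the interfaces of a partition of $\R^{n+1}$ move by their mean curvature while the surface tensions stay balanced along the junctions, see \cite{Brakke,KT,SW}.
By the monotonicity formula \cite{Huisken,Ilmanen}, its singularities are modeled on self-shrinkers. These are balanced configurations whose sheets satisfy
\begin{equation}\label{shrinker}
H=-\tfrac12x^\perp.
\end{equation}

There are too many self-shrinkers to classify, even without junctions. Colding and Minicozzi \cite{CM} proposed to classify only those which cannot be perturbed away.
If $\sigma$ denotes the surface tension, their F-functional and entropy are
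$$F_{x_0,t_0}(\Sigma)=(4\pi t_0)^{-\frac n2}\int_\Sigma e^{-\frac{|x-x_0|^2}{4t_0}}\sigma\,d\mathcal H^n,
\qquad \lambda(\Sigma)=\sup_{x_0,t_0}F_{x_0,t_0}(\Sigma).$$
We call a shrinker entropy-unstable if the flow $\phi_s$ of some smooth vector field, bounded together with its derivatives, gives $\lambda(\phi_s(\Sigma))<\lambda(\Sigma)$ for all small $s\neq0$. Otherwise we call it entropy-stable.
The linearized notion is F-stability, and the F-index $\Ind_F$ counts the unstable directions other than translations and the dilation (see Section \ref{sec2}).

Among smooth embedded shrinkers, only planes, round spheres and round cylinders are entropy-stable \cite{CM}.
For planar networks, Chang and Lue \cite{CL} proved that a shrinker enclosing two or more regions is unstable.
The problem is to determine the stable shrinkers with junctions when $n\geq2$, which includes the physical case of $\R^3$.
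The argument of \cite{CM} does not apply here, since it rests on the positivity of a first eigenfunction, whereas along a triple junction the weighted sum of the three normal speeds is zero.
To our knowledge no restriction on the topology of such stable shrinkers was known.
In this paper we treat the shrinkers with nontrivial first real cohomology, in every dimension.

We first describe the junctions that we allow.
Let $P\subset\R^{n+1}$ be a convex polytope of positive dimension whose two-dimensional faces are triangles.
Let $C_P$ be the set of $x$ for which $\max_{p\in P}\la x,p\ra$ is attained at more than one point.
It is a union of $n$-dimensional convex cones, one for each edge of $P$, and we take the length of that edge as the tension.
A segment gives a hyperplane, and a triangle gives a general balanced triple junction.
The equilateral triangle and the regular tetrahedron give the two singularities of soap films in $\R^3$ \cite{Taylor}.

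\begin{definition}
A Plateau shrinker is a closed set $\Sigma\subset\R^{n+1}$, with a locally constant function $\sigma>0$ on its regular part, such that:
\begin{itemize}
\item[(1)] near each $p\in\Sigma$, the pair $(\Sigma,\sigma)$ is the image of some weighted cone $C_P$ under a local $C^{1,\alpha}$ diffeomorphism $\Phi$ of $\R^{n+1}$ with $\Phi(0)=p$ and $d\Phi(0)=I$;
\item[(2)] the sheets are smooth up to the triple junctions and satisfy \eqref{shrinker};
\item[(3)] the measure $\sigma\,d\mathcal H^n$ on $\Sigma$ has polynomial growth.
\end{itemize}
It is tame if, for some sphere $\partial B_R$ transverse to its strata, there is a locally Lipschitz deformation retraction of $\Sigma$ onto $\Sigma_R=\Sigma\cap\overline{B}_R$ whose derivative grows at most polynomially.
\end{definition}

Compact shrinkers are tame, as are those whose ends are $C^1$-asymptotic to cones or cylinders. The sheets need not be two-sided.
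Our main result is the following

\begin{theorem}\label{thm1}
Let $\Sigma\subset\R^{n+1}$ be a tame entropy-stable Plateau shrinker with $b_1(\Sigma)>0$.
Then, up to a rotation, $\Sigma=\gamma\times\R^{n-1}$, where $\gamma\subset\R^2$ is a shrinking network enclosing exactly one region.
\end{theorem}

For equal tensions the networks enclosing one region have been listed, see \cite{CG,MNPS}, and four of them were shown to be unstable in \cite{CL}.
The remaining candidates for $\gamma$ are the circle, the Brakke spoon, the lens and the three-ray star.

Theorem \ref{thm1} follows from an index estimate. The constant in it depends neither on the tensions nor on the number of sheets and junctions.

\begin{theorem}\label{thm2}
Let $n\geq2$. Every tame Plateau shrinker $\Sigma\subset\R^{n+1}$ satisfies
$$\Ind_F(\Sigma)\geq\frac{2}{n(n+1)}\,b_1(\Sigma).$$
\end{theorem}

Theorem \ref{main} below is a version that does not assume tameness. In $\R^3$ we can also determine the fundamental group.

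\begin{theorem}\label{thm3}
A tame F-stable Plateau shrinker in $\R^3$ is connected and simply connected. It has the homotopy type of a point or of a wedge of two-spheres.
\end{theorem}

These results do not classify the stable shrinkers with $b_1=0$. In particular, we do not know whether a stable shrinker in $\R^3$ can enclose two regions.

The variations that we use are the components of $\theta\wedge\nu$, where $\theta$ is a harmonic $1$-form for the Gaussian weight and $\nu$ is the unit normal.
For minimal hypersurfaces such test functions go back to Ros \cite{Ros}, Savo \cite{Savo} and Ambrozio, Carlotto and Sharp \cite{ACS}.
The closest earlier result is due to Impera, Rimoldi and Savo \cite{IRS}, who bounded the Morse index of a smooth compact shrinking hypersurface from below with the same coefficient of $b_1$.
For closed Lagrangian shrinkers, Li and Zhang \cite{LZ} showed that a weighted harmonic form is destabilizing unless it generates the dilation, and the same alternative appears in Section \ref{sec4}.

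Junctions bring two new difficulties.
First, the second variation contains an integral over the triple junctions which has no sign.
We show that the Kirchhoff conditions for $\theta$ make $\theta\wedge\nu$ admissible, and that all junction terms then cancel in the trace.
Second, $\theta$ could be too singular at the junctions of higher order. We exclude this by the Alexandrov--Fenchel inequality.

In Section \ref{sec2} we compute the second variation at a Plateau shrinker.
In Section \ref{sec3} we construct the harmonic forms and prove the trace identity.
Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec4}, and Theorem \ref{thm1} in Section \ref{sec5}.

\section{The F-functional and its second variation}\label{sec2}

In this section we extend the variation formulas of \cite{CM} to Plateau shrinkers. For the junction term, compare \cite{HMRR,MN}.

Let $\Gamma$ be the set of points of $\Sigma$ where $P$ is a triangle, and $S$ the set where $\dim P\geq3$.
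The set $S$ is closed, and it is a locally finite union of $C^1$ images of polyhedra of dimension at most $n-2$.
We put $f=|x|^2/4$ and
$$d\mu=\sigma e^{-f}d\mathcal H^n\ \text{ on }\Sigma,\qquad d\mu_\Gamma=e^{-f}d\mathcal H^{n-1}\ \text{ on }\Gamma.$$
The inner product and norm of $L^2(\mu)$ are written $(\cdot,\cdot)$ and $\|\cdot\|$.
Given a local unit normal $\nu$, let $A(X,Y)=\la D_XY,\nu\ra$ and $h=\tr A=-\frac12\la x,\nu\ra$.
We denote a normal field $u\nu$ simply by $u$. No formula below depends on the sign of $\nu$.

Along $\Gamma$, let $\eta_1,\eta_2,\eta_3$ be the outward conormals of the three sheets. No two of them are parallel.
Orient the normal plane $N\Gamma$ locally, and let $\nu_i$ be the rotation of $\eta_i$ by $\pi/2$.
The bivector $\omega=\eta_i\wedge\nu_i$ does not depend on $i$. Since the sides of a triangle close up,
\begin{equation}\label{balance}
\sum_i\sigma_i\eta_i=0,\qquad\sum_i\sigma_i\nu_i=0.
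\end{equation}
Let $H_\Gamma$ be the mean curvature vector of $\Gamma$ in $\R^{n+1}$, and let $k$ be the projection of $H_\Gamma+\frac x2$ to $N\Gamma$. Then \eqref{shrinker} gives
\begin{equation}\label{k}
A_i(\eta_i,\eta_i)=-\la k,\nu_i\ra.
\end{equation}

\begin{lemma}\label{first}
Let $\Sigma$ be a Plateau shrinker, $y\in\R^{n+1}$ and $t,a\in\R$.
\begin{itemize}
\item[(1)] If $y^\perp\equiv0$, then $\Sigma$ is invariant under translation by $\R y$. If $H\equiv0$, then $\Sigma$ is a cone.
\item[(2)] $(H,y^\perp)=0$. The function $(x_0,t_0)\mapsto(4\pi)^{n/2}F_{x_0,t_0}(\Sigma)$ is critical at $(0,1)$, with Hessian $-\frac12\|y^\perp\|^2-t^2\|H\|^2$ in the direction $(y,t)$.
\item[(3)] $F_{sy,1+as^2}(\Sigma)$ is nonincreasing for $s\geq0$, as long as $1+as^2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the divergence theorem and \eqref{balance},
$$\int_\Sigma\dv_\Sigma Y\,\sigma\,d\mathcal H^n=-\int_\Sigma\la H,Y\ra\,\sigma\,d\mathcal H^n$$
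for smooth $Y$ with compact support disjoint from $S$.
A cutoff removes the restriction near $S$, which has codimension two, and also allows Gaussian decay.
Taking $Y=\varphi y$ or $Y=\varphi x$ shows that $\sigma\,d\mathcal H^n$ is translation invariant or homogeneous in the two cases of (1).

Let $\rho=(4\pi t_0)^{-n/2}e^{-|x-x_0|^2/4t_0}$. Taking $Y=\rho\,(y+\frac{t}{2t_0}(x-x_0))$, we find that the derivative of $F_{x_0,t_0}(\Sigma)$ in the direction $(y,t)$ is
$$-\frac1{2t_0}\int_\Sigma\Big\la((t_0-1)x+x_0)^\perp,\ y+\frac{t}{2t_0}(x-x_0)\Big\ra\rho\,\sigma\,d\mathcal H^n.$$
Up to the factor $(4\pi)^{-n/2}$, the two mixed partial derivatives at $(0,1)$ are $-\frac12(x^\perp,y^\perp)$ and $-\frac14(x^\perp,y^\perp)$. Hence both vanish, and (2) follows.
Along the path in (3) the derivative is $-\frac{s}{2t_0^2}\int|(asx+y)^\perp|^2\rho\,\sigma\,d\mathcal H^n$.
\end{proof}

A normal field $u$ on $\Sigma\setminus S$ is called \emph{admissible} if it is smooth up to $\Gamma$ on each sheet and $\sum\sigma_iu_i=0$ on $\Gamma$.
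By \eqref{balance}, the last condition means that $u_i=\la W_u,\nu_i\ra$ for a unique $W_u\in N\Gamma$.
Let $\mathcal D$ be the space of admissible fields with compact support in $\Sigma\setminus S$.

\begin{lemma}\label{extension}
Every $u\in\mathcal D$ is the normal part of a smooth vector field on $\R^{n+1}$ with compact support disjoint from $S$.
\end{lemma}

\begin{proof}
By a partition of unity it suffices to work near a point of $\Gamma$.
After subtracting an extension of $W_u$, we may assume that each $u_i$ vanishes on $\Gamma$.
Extend the sheets across $\Gamma$, and let $d_2$ be a defining function of the second one.
Choose $Y$ tangent to the third sheet and transverse to the first.
On the first sheet $d_2$ is a defining function of $\Gamma$, so $u_1=\varphi\,d_2\la Y,\nu_1\ra$ with $\varphi$ smooth.
The field $\varphi\,d_2Y$ has normal parts $(u_1,0,0)$. The other two sheets are treated in the same way.
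\end{proof}

Let $\Delta_f=\Delta-\la\nabla f,\nabla\cdot\ra$ and $L=\Delta_f+|A|^2+\frac12$. For $u$ admissible and $v\in\mathcal D$, set
\begin{align*}
Q(u,v)={}&\int_\Sigma\big[\la\nabla u,\nabla v\ra-(|A|^2+\tfrac12)uv\big]d\mu\\
&-\int_\Gamma\sum_i\sigma_i\la k,\nu_i\ra\la W_u,\eta_i\ra v_i\,d\mu_\Gamma,
\end{align*}
and write $Q(v)=Q(v,v)$.
Exchanging $u$ and $v$ changes the last integrand by a multiple of $\sum\sigma_i\la k,\nu_i\ra=0$, so $Q$ is symmetric.
Green's formula reads
\begin{equation}\label{green}
Q(u,v)=-(Lu,v)+\int_\Gamma\sum_i\sigma_iB_i(u)v_i\,d\mu_\Gamma,
\end{equation}
where $B_i(u)=\partial_{\eta_i}u_i-\la k,\nu_i\ra\la W_u,\eta_i\ra$.

\begin{proposition}\label{second}
Let $V$ be a smooth vector field with compact support disjoint from $S$, with flow $\phi_s$ and normal part $u$.
Let $F''(V,y,t)$ be the second derivative of $(4\pi)^{n/2}F_{sy,1+st}(\phi_s(\Sigma))$ at $s=0$. Then
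\begin{equation}\label{Fsecond}
F''(V,y,t)=Q(u)+(u,\la y,\nu\ra)-2t(u,h)-\tfrac12\|y^\perp\|^2-t^2\|h\|^2.
\end{equation}
Moreover, for all $v\in\mathcal D$,
\begin{equation}\label{trivial}
Q(h,v)=-(h,v),\qquad Q(\la y,\nu\ra,v)=-\tfrac12(\la y,\nu\ra,v).
\end{equation}
\end{proposition}

\begin{proof}
We first vary the balancing condition along an arbitrary smooth field $V$ with normal part $u$.
For $\tau\in T\Gamma$ we have $\la\dot\eta_i,\tau\ra=-\la\eta_i,D_\tau V\ra$, and these terms cancel by \eqref{balance}.
If $V_\Gamma$ is the part of $V$ tangent to $\Gamma$, then by \eqref{k}
$$\la\dot\eta_i,\nu_i\ra=\la D_{\eta_i}V,\nu_i\ra=B_i(u)+A_i(\eta_i,V_\Gamma).$$
Differentiating \eqref{balance} along $\Gamma$ gives $\sum\sigma_iA_i(\eta_i,V_\Gamma)\nu_i=0$. Hence
\begin{equation}\label{etadot}
\sum_i\sigma_i\dot\eta_i=\sum_i\sigma_iB_i(u)\nu_i.
\end{equation}

Now let $V$ be as in the statement. With $\rho$ as before and $\Sigma_s=\phi_s(\Sigma)$,
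\begin{align*}
\frac{\partial}{\partial s}F_{x_0,t_0}(\Sigma_s)={}&-\int_{\Sigma_s}\Big(h+\frac{\la x-x_0,\nu\ra}{2t_0}\Big)\la V,\nu\ra\rho\,\sigma\,d\mathcal H^n\\
&+\int_{\Gamma_s}\Big\la V,\sum_i\sigma_i\eta_i\Big\ra\rho\,d\mathcal H^{n-1}.
\end{align*}
Both $h+\frac12\la x,\nu\ra$ and $\sum\sigma_i\eta_i$ vanish at $s=0$, and their $s$-derivatives there are $Lu$ and \eqref{etadot}.
By \eqref{green}, the pure $s$-derivative therefore contributes $Q(u)$.
Differentiating the same formula in $x_0$ and $t_0$ gives the two mixed terms of \eqref{Fsecond}, and Lemma \ref{first} gives the last two.

Translations and dilations preserve \eqref{balance}. By \eqref{etadot}, the integral over $\Gamma$ in \eqref{green} thus vanishes for $u=h$ and $u=\la y,\nu\ra$.
So \eqref{trivial} follows from the pointwise identities $Lh=h$ and $L\la y,\nu\ra=\frac12\la y,\nu\ra$ of \cite[Theorem 5.2]{CM}.
\end{proof}

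\begin{definition}
The F-index $\Ind_F(\Sigma)$ is the supremum of the dimensions of spaces of compactly supported smooth vector fields in which every $V\neq0$ has $F''(V,y,t)<0$ for all $y$ and $t$.
We call $\Sigma$ F-stable if $\Ind_F(\Sigma)=0$.
\end{definition}

Let $T=\{\la y,\nu\ra:y\in\R^{n+1}\}$ and $Z=\R h\oplus T$. Let $\Pi_h$ and $\Pi_T$ be the orthogonal projections onto the two summands.
For $u\in\mathcal D$, the maximum of \eqref{Fsecond} over $y$ and $t$ is
\begin{equation}\label{Qzero}
Q_0(u)=Q(u)+\|\Pi_hu\|^2+\tfrac12\|\Pi_Tu\|^2.
\end{equation}
By Lemma \ref{extension}, the index of $Q_0$ on $\mathcal D$ is at most $\Ind_F(\Sigma)$.

We also need fields without compact support.
Call a field or form $u$ \emph{controlled} if $\|u\|<\infty$ and $\int_{B_r(p)}|u|^2d\mu\leq Cr^n$ for $r\leq1$, locally uniformly in $p\in S$.
Given finitely many controlled $u$, there are smooth functions $0\leq\chi_j\leq1$ with compact support disjoint from $S$, eventually equal to $1$ on each compact subset of $\Sigma\setminus S$, such that
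\begin{equation}\label{cutoff}
\int_\Sigma|\nabla\chi_j|^2|u|^2d\mu\to0.
\end{equation}
Indeed, first cut off outside a large ball.
Inside that ball, the $r$-neighborhood of $S$ is covered by $Cr^{2-n}$ balls of radius $2r$ centered on $S$. The integral of $|u|^2$ over it is therefore $O(r^2)$, and the logarithmic cutoff applies.
For admissible $u$ we have
\begin{equation}\label{IMS}
Q(\chi_ju)=Q(u,\chi_j^2u)+\int_\Sigma|\nabla\chi_j|^2u^2d\mu.
\end{equation}

Let $E_\kappa$ be the space of controlled admissible $u$ with $Q(u,v)=-\kappa(u,v)$ for all $v\in\mathcal D$.
By \eqref{trivial}, $h\in E_1$ and $T\subset E_{1/2}$.

\section{Weighted harmonic forms on Plateau shrinkers}\label{sec3}

In this section we represent cohomology classes by controlled harmonic forms, and then compute the second variation along the fields which they define.

By a closed form on $\Sigma$ we mean a $1$-form which is locally the differential of a Lipschitz function. It determines a class in $H^1(\Sigma;\R)$.
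Let $b_G(\Sigma)$ be the dimension of the space of classes containing a closed form with $\|\theta\|<\infty$.

If $\Sigma$ is tame, then $b_G(\Sigma)=b_1(\Sigma)$.
Indeed, $\Sigma_R$ is a neighborhood retract, so each of its classes comes from a smooth closed form defined near it. The pull-back of this form by the retraction grows polynomially.

Sobolev spaces on $\Sigma$ and on $C_P$ are understood as completions of the Lipschitz functions.
Any two sheets of $C_P$ are joined by a chain of sheets in which consecutive ones share an $(n-1)$-dimensional face. Hence the Poincar\'e inequality holds locally on $\Sigma$.
On the link of $C_P$ we need the sharp constant. Reading the Alexandrov--Fenchel inequality as a spectral gap goes back to Hilbert; for geodesic nets see \cite{SvH}.

\begin{lemma}\label{link}
Let $n\geq2$ and $\Lambda=C_P\cap\mathbb S^n$. If $\varphi$ is Lipschitz and $\int_\Lambda\varphi\,\sigma=0$, then
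$$\int_\Lambda|\nabla^\Lambda\varphi|^2\sigma\geq(n-1)\int_\Lambda\varphi^2\sigma.$$
Consequently, if $v$ minimizes $\int|\nabla v|^2\sigma$ on $C_P\cap B_r$ for its boundary values, then
\begin{equation}\label{decay}
\int_{C_P\cap B_{r/2}}|\nabla v|^2\sigma\leq2^{-n}\int_{C_P\cap B_r}|\nabla v|^2\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be the support function of a smooth convex body $\Omega$, and put $M=\nabla^2w+wg$ on $\mathbb S^n$. The tensor $(\tr M)g-M$ is divergence free.
Regard smooth functions $\varphi,\psi$ on $\mathbb S^n$ as differences of support functions.
The integral formula for their mixed volume with $\Omega$ and $n-2$ unit balls gives, after an integration by parts,
\begin{multline*}
V(\varphi,\psi,\Omega,B,\dots,B)\\
=c_n\int_{\mathbb S^n}\big[(n-1)(\tr M)\varphi\psi-((\tr M)g-M)(\nabla\varphi,\nabla\psi)\big],
\end{multline*}
with $c_n>0$. Let $\Omega\to P$.
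The support function of $P$ is piecewise linear, and its gradient jumps by the corresponding edge across each sheet of $C_P$.
So $M$ converges as a distribution to $\sigma\,\nu\otimes\nu\,d\mathcal H^{n-1}$ on $\Lambda$, and
$$q(\varphi,\psi):=V(\varphi,\psi,P,B,\dots,B)=c_n\int_\Lambda\big[(n-1)\varphi\psi-\la\nabla^\Lambda\varphi,\nabla^\Lambda\psi\ra\big]\sigma.$$
The Alexandrov--Fenchel inequality \cite[Section 7.3]{Schneider}, applied to the support function $\varphi+C$ with $C$ large, gives $q(\varphi,1)^2\geq q(\varphi,\varphi)q(1,1)$.
This proves the first claim for smooth $\varphi$. Lipschitz functions follow by mollification and Mazur's lemma.

Expand $v$ in eigenfunctions of the link. An eigenvalue $\delta(\delta+n-2)$ gives a term homogeneous of degree $\delta$, and by the first claim $\delta\geq1$ for all nonconstant terms.
The energies of the terms add, and each scales like $r^{2\delta+n-2}$. This gives \eqref{decay}.
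\end{proof}

We identify $1$-forms with tangent vectors.
Let $\mathcal H_f$ be the space of controlled $1$-forms on $\Sigma\setminus S$ which are smooth up to $\Gamma$ on each sheet and satisfy
\begin{equation}\label{harmonic}
d\theta=0,\qquad\dv\theta=\la\theta,\nabla f\ra,
\end{equation}
together with the Kirchhoff conditions along $\Gamma$:
\begin{equation}\label{kirchhoff}
\theta_i=\xi+a_i\eta_i\ \text{ with $\xi\in T\Gamma$ independent of $i$},\qquad\sum_i\sigma_ia_i=0.
\end{equation}

\begin{proposition}\label{hodge}
Every Plateau shrinker satisfies $\dim\mathcal H_f\geq b_G(\Sigma)$.
\end{proposition}

\begin{proof}
Let $\theta_0$ be a closed form with $\|\theta_0\|<\infty$.
Subtract from it its orthogonal projection onto the $L^2(\mu)$-closure of the differentials of compactly supported Lipschitz functions, and call the result $\theta$.
By the local Poincar\'e inequality, $\theta=\theta_0-d\varphi$ with $\varphi\in W^{1,2}_{\rm loc}(\Sigma)$.
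If $\theta=0$, then $\varphi$ is a locally Lipschitz primitive of $\theta_0$, so $[\theta_0]=0$.
It thus suffices to show that $\theta\in\mathcal H_f$.

Locally $\theta=d\psi$, where $\psi$ minimizes $\int|\nabla\psi|^2d\mu$.
Near a point of $\Gamma$, parametrize the three sheets by one half-ball, using maps that agree on the flat boundary.
Then $(\psi_1,\psi_2,\psi_3)$ solves a coercive variational problem with smooth coefficients, under the constraint $\psi_1=\psi_2=\psi_3$ on that boundary.
Tangential difference quotients preserve the constraint, so the $\psi_i$ are smooth up to $\Gamma$.
The Euler--Lagrange equation and the natural boundary condition give \eqref{harmonic} and \eqref{kirchhoff}.

It remains to show that $\theta$ is controlled. There is nothing to prove if $n=1$, since $S$ is then empty.
Work in a chart $\Phi$ at a point of $S$, so that $\psi$ solves an equation with $C^\alpha$ coefficients on $C_P$.
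Let $p$ lie in the relative interior of a face $G$ of $C_P$. Let $d$ be its distance to the faces of dimension less than $\dim G$, with $d=\infty$ if there are none.
For some $c>0$ depending only on $P$, the set $C_P$ agrees in $B_{cd}(p)$ with its tangent cone at $p$.
The linear map $d\Phi(p)$ takes this cone to the tangent cone of $\Sigma$ at $\Phi(p)$, which is some $C_{P'}$.
In these linear coordinates, and after dividing by a constant, the coefficients of the equation are $I+O(r^\alpha)$ on $B_r(p)$, uniformly in $p$.

Let $v$ be the minimizer on $C_{P'}\cap B_r$ with the boundary values of $\psi$.
Its energy is at most that of $\psi$, and the energy of $\psi-v$ is at most $Cr^{2\alpha}$ times that of $\psi$.
By \eqref{decay}, the quantity $e(r)=r^{-n}\int_{B_r}|\nabla\psi|^2\sigma$ satisfies
$$e(r/2)^{1/2}\leq(1+Cr^\alpha)\,e(r)^{1/2}.$$
The product of these factors over dyadic scales converges.
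Hence $e(r)\leq Ce(r_1)$ for $r\leq r_1$, where $r_1$ is comparable to the smaller of $d$ and a fixed radius.
For $r$ comparable to $d$ or larger, $B_r(p)$ lies in a ball of comparable radius centered on a face of lower dimension.
Induction on $\dim G$ now gives $\int_{B_r(p)}|\theta|^2d\mu\leq Cr^n$, locally uniformly in $p$.
\end{proof}

For $\theta\in\mathcal H_f$ and $K\in\Lambda^2\R^{n+1}$, define the normal field
$$u_K=\la\theta\wedge\nu,K\ra.$$
Sums over $K$ will be taken over an orthonormal basis.

\begin{theorem}\label{trace}
Let $\theta\in\mathcal H_f$. Each $u_K$ is controlled and admissible. For every smooth $\chi$ with compact support disjoint from $S$,
$$\sum_K\big(Q(\chi u_K)+\|\chi u_K\|^2\big)=\int_\Sigma|\nabla\chi|^2|\theta|^2d\mu.$$
\end{theorem}

\begin{proof}
Put $X=\theta\wedge\nu$, so that $|X|=|\theta|$. Along $\Gamma$,
\begin{equation}\label{X}
X_i=\xi\wedge\nu_i+a_i\omega.
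\end{equation}
Thus $\sum\sigma_iX_i=0$ by \eqref{balance} and \eqref{kirchhoff}, and the $u_K$ are admissible.
By \eqref{IMS} and \eqref{green}, it is enough to prove that
\begin{equation}\label{two}
\la X,LX\ra=|\theta|^2\ \text{ on the sheets},\qquad\sum_{i,K}\sigma_i(u_K)_iB_i(u_K)=0\ \text{ on }\Gamma.
\end{equation}

On a sheet we have $D_YX=\nabla_Y\theta\wedge\nu-\theta\wedge AY$, and so
$$|DX|^2=|\nabla\theta|^2+|A|^2|\theta|^2-|A\theta|^2.$$
The Gauss equation and \eqref{shrinker} give $\mathrm{Ric}+\nabla^2f=\frac12g-A^2$. By \eqref{harmonic} and the weighted Bochner formula,
$$\tfrac12\Delta_f|\theta|^2=|\nabla\theta|^2+\tfrac12|\theta|^2-|A\theta|^2.$$
Subtracting, we get $\la X,\Delta_fX\ra=(\frac12-|A|^2)|\theta|^2$, which is the first identity in \eqref{two}.

On $\Gamma$, let $w\in N\Gamma$ be the vector with $\la w,\nu_i\ra=a_i$. By \eqref{X},
$$\la W_{u_K},z\ra=\big\la\xi\wedge z+\la w,z\ra\omega,\ K\big\ra\qquad\text{for }z\in N\Gamma.$$
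The bivectors $\xi\wedge\nu_i$, $\xi\wedge\eta_i$ and $\omega$ are mutually orthogonal. Therefore
\begin{equation}\label{junction1}
\sum_K(u_K)_iB_i(u_K)=\tfrac12\partial_{\eta_i}|\theta_i|^2-a_i\la k,\nu_i\ra\la w,\eta_i\ra.
\end{equation}
Since $\nabla\theta$ is symmetric, $\frac12\partial_{\eta_i}|\theta_i|^2=\nabla\theta_i(\xi,\eta_i)+a_i\nabla\theta_i(\eta_i,\eta_i)$.
Let $\mathrm{II}$ be the second fundamental form of $\Gamma$ in $\R^{n+1}$. From \eqref{kirchhoff} and \eqref{harmonic},
\begin{align*}
\nabla\theta_i(\xi,\eta_i)&=\xi(a_i)+\la\mathrm{II}(\xi,\xi),\eta_i\ra,\\
\nabla\theta_i(\eta_i,\eta_i)&=\la\theta_i,\tfrac x2\ra-\dv_\Gamma\xi+a_i\la H_\Gamma,\eta_i\ra\\
&=\la\xi,\tfrac x2\ra-\dv_\Gamma\xi+a_i\la k,\eta_i\ra.
\end{align*}
Multiply \eqref{junction1} by $\sigma_i$ and sum over $i$. The terms which are linear in $a_i$ or in $\eta_i$ drop out, by \eqref{kirchhoff} and \eqref{balance}. What remains is
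$$\sum_i\sigma_ia_i\big(\la k,\eta_i\ra\la w,\nu_i\ra-\la k,\nu_i\ra\la w,\eta_i\ra\big)=\la k\wedge w,\omega\ra\sum_i\sigma_ia_i=0.$$
This is the second identity in \eqref{two}.
\end{proof}

\section{F-stability of Plateau shrinkers}\label{sec4}

In this section we prove the index estimate.
Theorem \ref{trace} produces variations at the level of the dilation $h$, so we begin with the case in which they are all multiples of $h$.

\begin{lemma}\label{rigid}
Let $n\geq2$. Suppose that $0\neq\theta\in\mathcal H_f$ and $\theta\wedge\nu=hK_0$ for a constant bivector $K_0$. Then $E_{1/2}\neq T$.
\end{lemma}

\begin{proof}
The subset $O=\{h\neq0\}$ of the regular part is open and nonempty. Hence $K_0$ is a simple bivector, and its plane contains $\nu$ at every point of $O$.
As $n\geq2$, there is a unit vector $c$ orthogonal to this plane.
On $O$ the vector $c$ is tangent, so $A(c,\cdot)=0$ and $\la c,\nabla h\ra=\frac12A(c,x^\top)=0$.
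Since $\nabla h=0$ almost everywhere outside $O$, the field $hc$ is tangent and divergence free on every sheet.

We claim that $h_i\la c,\eta_i\ra=0$ on $\Gamma$.
Suppose that $h_i\neq0$ at some point, and let $j\neq i$. Then $X_j$ is a multiple of $X_i$, so by \eqref{X} the bivector $\xi\wedge\nu_j$ is a multiple of $\xi\wedge\nu_i$.
This forces $\xi=0$. Thus $K_0$ is a multiple of $\omega$, and $c\perp\eta_i$ as claimed.

Let $\ell=\la x,c\ra$. The field $\ell h$ is controlled and admissible. For $v\in\mathcal D$, the claim allows us to integrate by parts, and
\begin{align*}
Q(\ell h,v)&=Q(h,\ell v)+\int_\Sigma\la c,h\nabla v-v\nabla h\ra d\mu\\
&=-(\ell h,v)+\int_\Sigma v\la hc,\nabla f\ra d\mu=-\tfrac12(\ell h,v).
\end{align*}
So $\ell h\in E_{1/2}$. On $O$ its derivative along $c$ is $h\neq0$, while that of $\la y,\nu\ra$ is $-A(c,y^\top)=0$. Hence $\ell h\notin T$.
\end{proof}

Write $Q_1(u,v)=Q(u,v)+(u,v)$, and assume that $m=\Ind_F(\Sigma)$ is finite.
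By \eqref{Qzero} we have $Q_0\leq Q_1$. So there is a maximal subspace $\mathcal N\subset\mathcal D$ on which $Q_1$ is negative definite, and it has finite dimension.
Let $\mathcal N'$ be its $Q_1$-orthogonal complement. Then $\mathcal D=\mathcal N\oplus\mathcal N'$, and $Q_1\geq0$ on $\mathcal N'$.

\begin{lemma}\label{count}
$\dim\mathcal N+\dim(E_1/\R h)+\dim(E_{1/2}/T)\leq m$.
\end{lemma}

\begin{proof}
Let $u\in E_1$ and $v\in E_{1/2}$, and choose $\chi_j$ as in \eqref{cutoff}. By \eqref{IMS} and polarization,
$$Q_1(\chi_ju)\to0,\qquad Q_1(\chi_jv)\to\tfrac12\|v\|^2,\qquad Q_1(\chi_ju,\chi_jv)\to\tfrac14(u,v).$$
For large $j$ we have $\chi_ju\in\mathcal N'$, and the component of $\chi_jv$ in $\mathcal N$ does not depend on $j$.
The Cauchy--Schwarz inequality on $\mathcal N'$ then gives $(u,v)=0$.

Now let $w\in\mathcal N$ and $z=w+u+v$. Then
\begin{align*}
\lim_{j\to\infty}Q(\chi_jz)&=Q_1(w)+(w,v)+\tfrac12\|v\|^2-\|z\|^2\\
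&=Q_1(w)+(z,v)-\tfrac12\|v\|^2-\|z\|^2\\
&\leq Q_1(w)-\tfrac12\|z\|^2.
\end{align*}
This is negative unless $w=u=v=0$.
Applying it to finite-dimensional subspaces, we see that the index of $Q$ on $\mathcal D$ is at least $\dim\mathcal N+\dim E_1+\dim E_{1/2}$.
On the other hand, $Q=Q_0$ on the fields orthogonal to $Z$, so this index is at most $m+\dim Z$.
\end{proof}

\begin{theorem}\label{main}
Let $\Sigma\subset\R^{n+1}$ be a Plateau shrinker. If $n\geq2$, then
$$b_G(\Sigma)\leq\frac{n(n+1)}2\Ind_F(\Sigma).$$
If $n=1$, then $b_G(\Sigma)\leq\Ind_F(\Sigma)+1$.
\end{theorem}

\begin{proof}
We may assume that $m<\infty$. Put $d_n=\frac{n(n+1)}2$.
Let $\mathcal H'\subset\mathcal H_f$ consist of the forms with $Q_1(u_K,w)=0$ for all $K$ and all $w\in\mathcal N$.
Its codimension is at most $d_n\dim\mathcal N$.

Let $\theta\in\mathcal H'$. Then $\chi_ju_K\in\mathcal N'$ for large $j$, so $Q_1(\chi_ju_K)\geq0$.
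By Theorem \ref{trace} and \eqref{cutoff} the sum of these numbers tends to zero, and hence so does each of them.
The Cauchy--Schwarz inequality gives
$$Q_1(u_K,v)=\lim_{j\to\infty}Q_1(\chi_ju_K,v)=0\qquad\text{for }v\in\mathcal N'.$$
The same holds for $v\in\mathcal N$ by assumption. Thus $u_K\in E_1$ for every $K$.

We obtain a linear map $\mathcal H'\to(E_1/\R h)^{d_n}$.
Its kernel $\mathcal H''$ consists of forms with $\theta\wedge\nu=hK_0$ for some $K_0$. Since $K_0$ determines $\theta$, we have $\dim\mathcal H''\leq d_n$.
By Proposition \ref{hodge},
$$b_G(\Sigma)\leq d_n\big(\dim\mathcal N+\dim(E_1/\R h)\big)+\dim\mathcal H''.$$
If $n\geq2$, Lemma \ref{rigid} shows that $\dim\mathcal H''\leq d_n\dim(E_{1/2}/T)$.
Both claims now follow from Lemma \ref{count}.
\end{proof}

Since $b_G=b_1$ for tame shrinkers, Theorem \ref{thm2} follows.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $\Sigma$ is the disjoint union of nonempty closed sets $\Sigma^1$ and $\Sigma^2$. Choose $p_i\in\Sigma^i$ and let $y=p_2-p_1$.
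The field equal to $\la y,\nu\ra$ on $\Sigma^1$ and to $0$ on $\Sigma^2$ belongs to $E_{1/2}$.
By Lemma \ref{count} it equals $\la e,\nu\ra$ for some vector $e$.
By Lemma \ref{first}, $\Sigma^1$ is invariant under translation by $y-e$, and $\Sigma^2$ under translation by $-e$.
Then $p_1+y-e=p_2-e$ lies in both sets, a contradiction. So $\Sigma$ is connected.

By Theorem \ref{thm2}, $b_1(\Sigma_R)=b_1(\Sigma)=0$.
The charts $\Phi$ and the transversality of $\partial B_R$ show that, near each of its points, $\Sigma_R$ is carried to a polyhedron by a local homeomorphism of $\R^3$.
By Bing's theorem \cite{Bing}, a compact subset of $\R^3$ with this property is carried to a polyhedron by a global homeomorphism.
A regular neighborhood $M$ of this polyhedron is a compact connected three-manifold in $\R^3$ with $b_1(M)=0$.
The total genus of $\partial M$ is at most $b_1(M)$, so $\partial M$ consists of spheres.
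By Alexander's theorem, $M$ is a ball with finitely many balls removed. Since $M$ is homotopy equivalent to $\Sigma$, the proof is complete.
\end{proof}

\section{Entropy-stability of Plateau shrinkers}\label{sec5}

In this section we pass from the F-index to the entropy, adapting \cite[Section 7]{CM}, and prove Theorem \ref{thm1}.

\begin{proposition}\label{entropy}
Let $\Sigma$ be a Plateau shrinker which is not a cone and does not split off a line.
If $\Ind_F(\Sigma)>0$, then the flow $\phi_s$ of some compactly supported smooth vector field satisfies $\lambda(\phi_s(\Sigma))<\lambda(\Sigma)$ for all small $s\neq0$.
\end{proposition}

\begin{proof}
Choose $V$ with $F''(V,y,t)<0$ for all $y$ and $t$, and put
$$G(x_0,t_0,s)=F_{x_0,t_0}(\phi_s(\Sigma)).$$
By Lemma \ref{first}, $G(0,1,0)=\lambda(\Sigma)$. The same lemma shows that $H\not\equiv0$, and that $y^\perp\not\equiv0$ for $y\neq0$.
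So $(0,1,0)$ is a critical point of $G$ with negative definite Hessian.
Hence there is a small closed ball $U$ about $(0,1)$ such that $G<\lambda(\Sigma)$ for $(x_0,t_0)\in U$ and small $s$, except at $(0,1,0)$.

Let $U'$ be the concentric ball of half the radius. For some $\delta>0$ we have $G(\cdot,\cdot,0)\leq\lambda(\Sigma)-\delta$ on $\partial U'$.
Every $(x_0,t_0)$ is joined to $(0,1)$ by one of the paths in Lemma \ref{first}(3). So the same bound holds everywhere outside $U'$.

The maps $\phi_s$ and $\phi_s^{-1}$ have Lipschitz constant at most $l=1+C|s|$, which implies
$$G(x_0,t_0,s)\leq l^{2n}\,G(\phi_s^{-1}(x_0),l^2t_0,0).$$
For small $s$, if $(x_0,t_0)\notin U$, then $(\phi_s^{-1}(x_0),l^2t_0)\notin U'$.
The right side is then at most $l^{2n}(\lambda(\Sigma)-\delta)<\lambda(\Sigma)$.
Together with the strict inequality on the compact set $U$, this proves the proposition.
\end{proof}

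\begin{proof}[Proof of Theorem \ref{thm1}]
After a rotation, write $\Sigma=\Sigma'\times\R^j$, where $\Sigma'$ does not split off a line.
Restricting and projecting the charts shows that $\Sigma'$ is a Plateau shrinker of dimension $n-j$.
By Fubini's theorem, finitely many closed forms of finite norm on $\Sigma$ have finite norm on almost every slice $\Sigma'\times\{z\}$. Hence
$$b_G(\Sigma')\geq b_G(\Sigma)=b_1(\Sigma)=b_1(\Sigma')>0.$$
In particular $\Sigma'$ has positive dimension and is not a cone.

Taking a product with $\R^j$ does not change the entropy. So a deformation lowering $\lambda(\Sigma')$ would extend to one lowering $\lambda(\Sigma)$.
By Proposition \ref{entropy}, $\Sigma'$ is therefore F-stable.
Theorem \ref{main} now forces $n-j=1$ and $b_1(\Sigma')=1$.
Thus $\gamma=\Sigma'$ is a planar network which encloses exactly one region.
\end{proof}

\end{document}
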